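\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}

\title[Riesz projections]
{Deviations of Riesz projections of Hill operators: exact order and
potentials beyond $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau_n=\|P_n-P_n^0\|_{L^1\to L^\infty}$ be the deviations of the Riesz
projections of a Hill operator from the free ones, under periodic,
antiperiodic or Dirichlet boundary conditions. Djakov and Mityagin proved
that $\tau_n\to0$ for $H^{-1}$ potentials. We find a necessary and sufficient
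condition for $\tau_n\to0$ in a wider class of potentials $Q'+Q^2+s$, where
$Q$ need not be a function or a measure. If the Fourier coefficients $q$ of
$Q$ are summable to some finite power, then $(\tau_n)\in\ell^p$ exactly when
$q\in\ell^p$, for every $1<p<\infty$. The condition $q\in c_0$ does not even
give $\tau_n\to0$. For $H^{-1}$ potentials $\sum\tau_n^2<\infty$, and in the
periodic and antiperiodic cases we obtain the exact asymptotics of $\tau_n$
for every nonconstant potential.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{hill}
Ly=-y''+v(x)y,\qquad x\in[0,\pi],
\end{equation}
be a Hill operator whose potential is a complex $\pi$-periodic distribution.
The usual assumption is $v\in H^{-1}$, that is, $v=v_0+Q'$ with a periodic
function $Q\in L^2$ of mean zero. Following A.~Savchuk and A.~Shkalikov
\cite{SS03}, one then understands (\ref{hill}) as
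\begin{equation}\label{quasi}
Ly=-u'-Qu+sy,\qquad u=y'-Qy,
\end{equation}
with $s=v_0-Q^2$. We impose one of the boundary conditions (bc)
$$
Per^\pm:\ y(\pi)=\pm y(0),\ u(\pi)=\pm u(0);\qquad
Dir:\ y(0)=y(\pi)=0,
$$
and compare the Riesz projections
$$
P_n=\frac1{2\pi i}\int_{C_n}(\lambda-L_{bc})^{-1}d\lambda,\qquad
C_n=\{|\lambda-n^2|=n\},
$$
with the projections $P_n^0$ of the free operator. P.~Djakov and B.~Mityagin
\cite[Theorem 2]{DMa} proved that, for $v\in H^{-1}$,
\begin{equation}\label{DM}
\tau_n:=\|P_n-P_n^0\|_{L^1\to L^\infty}\to0 .
\end{equation}
In \cite{DMb} they showed that the Hilbert--Schmidt norms of $P_n-P_n^0$ are
square summable. For the operator norms in $L^2$ this goes back to
\cite{SS03}. Uniform asymptotic formulas for eigenfunctions, with explicit
correction terms, can be found in \cite{SS03,Sav10,GR}.

Parallel results are known for Dirac systems with summable potentials; see
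\cite{SS14} and the memoir \cite{SSad}, which covers all regular boundary
conditions and treats Sturm--Liouville operators as well. There the uniform
remainders are governed by maximal partial Fourier integrals of the
potential, which were studied in \cite{Sav17}. A.~Lunyov and M.~Malamud
\cite{LM} estimated these integrals by the Carleson--Hunt theorem. For $L^p$
potentials, $1<p\le2$, and strictly regular bc they showed that the uniform
deviations of the eigenfunctions belong to $\ell^{p'}$. Recently B.~Mityagin
and P.~Siegl \cite{MS} went past summable potentials. They proved the Riesz
basis property in $L^2$ for Dirac operators with Dirichlet bc when the Fourier
coefficients of the potential are $O(|m|^{-\alpha})$, $\alpha>0$, and pointed
to $\ell^p$ coefficients as a natural wider class.

The uniform estimates just mentioned are upper bounds, and they require a
summable first order coefficient. We remove this requirement and prove
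matching lower bounds. To do so we let $Q$ and $s$ in (\ref{quasi}) be
independent, so that formally
$$
v=Q'+Q^2+s .
$$
This Miura form is well known for summable $Q$ and $s$; see \cite{HM,EGNT}. We
allow both to be distributions from a class $\M$ which contains $L^1$, all
measures without atoms, and all distributions with Fourier coefficients in
$\ell^p$, $p<\infty$. Every $H^{-1}$ potential is included. So are some limits
of Hill operators whose potentials lie outside $H^{-5/4+\varepsilon}$
(Section 5).

Theorem \ref{thm1} says that in this class (\ref{DM}) is \emph{equivalent} to
an explicit linear condition on $Q$. It also says that, for $Q$ with Fourier
coefficients $q$ in some $\ell^{p_0}$, $p_0<\infty$,
$$
(\tau_n)\in\ell^p\iff q\in\ell^p,\qquad 1<p<\infty .
$$
Theorem \ref{thm2} returns to $H^{-1}$. For $bc=Per^\pm$ it replaces
(\ref{DM}) by an asymptotic equality, valid for every nonconstant potential.
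The bound $\sum\tau_n^2<\infty$ is a special case of Theorem \ref{thm1}. Taken
alone, it is close to what one gets by combining \cite{Sav10,SSad} with the
argument of \cite{LM}. To our knowledge the criterion, the extension to
nonsummable $Q$, the converse statements and the asymptotic equality are new.

We pass to a first order system and split off the two resonant harmonics by
a Lyapunov--Schmidt reduction, a device used for Hill operators in \cite{KM}.
The estimates are made in spaces of functions of finite $r$-variation, $r<2$,
by means of Young's integral. Variation norms have been applied to such
systems in \cite{OSTTW,KT}. The use of the Carleson--Hunt theorem follows
\cite{LM}.

\section{Main result}

We work on $\mathbb T=\mathbb R/2\pi\mathbb Z$. The mean value of $h$ is
$\av h$, and $L^p$ norms are taken with the normalized measure. We write
$\|\cdot\|_{a\to b}$ for the norm of an operator from $L^a$ to $L^b$, and
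$\partial^{-1}h$ for the periodic primitive of $h-\av h$ with mean zero.

For $1\le r\le2$ and an interval $I$ let
$$
[g]_{r,I}=\sup\Big(\sum_i|g(t_i)-g(t_{i-1})|^r\Big)^{1/r},\qquad
[g]_r=[g]_{r,[0,2\pi]},
$$
where the supremum is over all partitions of $I$. Clearly
\begin{equation}\label{interp}
[g]_{r_1,I}\le[g]_{r,I}^{r/r_1}(\osc_Ig)^{1-r/r_1},\qquad r<r_1 .
\end{equation}
Let $X_r$ be the Banach space of continuous functions on $\mathbb T$ with
$\|g\|_{X_r}=\|g\|_\infty+[g]_r<\infty$. Let $\D_r$ be the space of
distributions $h$ on $\mathbb T$ whose primitive $H$ on $\mathbb R$ is
continuous and satisfies $|h|_r:=[H]_r<\infty$.

We use Young's theorem \cite{Y}, \cite[Chapter 6]{FV}. Suppose that
$1\le r,r_1<2$, and that $g$ and $H$ are continuous, of finite $r_1$- and
$r$-variation respectively. Then the Riemann--Stieltjes integral
$\int g\,dH$ exists, and
\begin{equation}\label{young}
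\Big[\int g\,dH\Big]_{r,I}\le C\big(\sup_I|g|+[g]_{r_1,I}\big)[H]_{r,I}.
\end{equation}
The derivative of this integral is, by definition, the product $gh$. Thus
$|gh|_r\le C\|g\|_{X_{r_1}}|h|_r$. This product is associative, obeys the
Leibniz rule, and is the usual one if $h\in L^1$ or $g$ is smooth.

Our class of coefficients is $\M=\bigcup_{1\le r<2}\M_r$, where
$$
\M_r=\Big\{h\in\D_r:\ \|h\|_{\M_r}:=\sup_{m\in\mathbb Z}|e^{imx}h|_r<\infty\Big\}.
$$
These spaces increase with $r$, and $L^1\subset\M_1$. For $Q,s\in\M_r$ we
define $L=L(Q,s)$ in $L^2(\mathbb T)$ by (\ref{quasi}), on the domain
$$
\{y\in X_r:\ u=y'-Qy\in X_r,\ -u'-Qu+sy\in L^2\}.
$$
By (\ref{young}) the domain does not depend on the choice of $r<2$. We always
assume that
$$
Q=\sum_m q(m)e^{imx},\qquad q(0)=0 .
$$

The boundary conditions are encoded by symmetries.
\begin{itemize}
\item For $Per^\pm$, $Q$ and $s$ are $\pi$-periodic, and $L_{bc}$ is the part
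of $L$ in the subspace $f(x+\pi)=\pm f(x)$. The index $n$ is even for $Per^+$
and odd for $Per^-$.
\item For $Dir$, $Q$ is odd, $s$ is even, and $L_{bc}$ is the part of $L$ in
the subspace of odd functions. The index $n$ runs over $\mathbb N$.
\end{itemize}
Restriction to $[0,\pi]$ preserves the $L^p$ norms on these subspaces, and all
operator norms below are taken on them. If $v\in H^{-1}$, we recover the
operators of Section 1 by taking $s=v_0-Q^2$. For $Dir$ one first replaces $Q$
by the odd extension of $Q|_{[0,\pi]}$.

The deviations will be described by the continuous functions
$$
F_n^\pm=\partial^{-1}(e^{\pm2inx}Q)=\sum_{j\ne0}\frac{q(j\mp2n)}{ij}\,e^{ijx},
\qquad \Phi_n=\max_\pm\|F_n^\pm\|_\infty,
$$
and by the operator $T_nf(x)=\av{T_n(x,\cdot)f}$ with kernel
\begin{equation}\label{T}
T_n(x,t)=e^{-in(x+t)}\big(F_n^+(x)+F_n^+(t)\big)
+e^{in(x+t)}\big(F_n^-(x)+F_n^-(t)\big).
\end{equation}

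\begin{Theorem}\label{thm1}
Let $s\in\M$ and $bc=Per^\pm$ or $Dir$.

{\rm(a)} For $Q\in\M$ the following are equivalent:
\begin{itemize}
\item[(i)] $C_n$ lies in the resolvent set of $L_{bc}$ for all large $n$, and
$\tau_n\to0$;
\item[(ii)] $\Phi_n\to0$.
\end{itemize}

{\rm(b)} Let $q\in\ell^{p_0}$ for some $p_0<\infty$. Then $Q\in\M$, {\rm(i)}
holds, and for every $p\in(1,\infty)$
$$
\sum_{n\ \mathrm{large}}\|P_n-P_n^0\|_{L^1\to L^\infty}^p<\infty
\iff\sum_m|q(m)|^p<\infty .
$$
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $v\in H^{-1}$ and $bc=Per^\pm$ or $Dir$. Then $\sum\tau_n^2<\infty$ and
\begin{equation}\label{rem}
\|P_n-P_n^0-T_n\|_{1\to\infty}=o\big(\|T_n\|_{2\to2}+1/n\big).
\end{equation}
If $bc=Per^\pm$ and $v$ is not constant, then
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\|P_n-P_n^0\|_{a\to b}}{\|T_n\|_{a\to b}}=1,\qquad
1\le a\le2\le b\le\infty .
\end{equation}
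In particular, $(1-o(1))\Phi_n\le\tau_n\le(4+o(1))\Phi_n$ in this case.
\end{Theorem}

Both theorems rest on one estimate of the kernel of $P_n$, which we now set
up. Let $Q,s\in\M_r$ and $n\ge2$. Write $\lambda=k^2$, $k=n+\zeta$,
$|\zeta|\le3/4$. The equation $(\lambda-L)y=f$ is the system
$$
y'=Qy+u,\qquad u'=-Qu+(s-k^2)y+f .
$$
Substitute $y=e^{inx}a+e^{-inx}b$ and $u=ik(e^{inx}a-e^{-inx}b)$. Then
$$
a'=i\zeta a+Qe^{-2inx}b+\frac{e^{-inx}(sy+f)}{2ik},\qquad
b'=-i\zeta b+Qe^{2inx}a-\frac{e^{inx}(sy+f)}{2ik}.
$$
We introduce the matrices
$$
J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
E=(e^{inx},e^{-inx}),\quad E^*=\sigma E^T,
$$
$$
A_\zeta=\begin{pmatrix}0&iQe^{-2inx}\\-iQe^{2inx}&0\end{pmatrix}
+\frac s{2k}E^*E,\qquad A=A_0,
$$
and denote the identity matrix by $\one$. In terms of $Z=(a,b)^T\in X_r^2$ the
equation $(\lambda-L)y=f$ is equivalent to
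\begin{equation}\label{sys}
\zeta Z+JZ'=A_\zeta Z+\frac1{2k}E^*f,\qquad y=EZ .
\end{equation}
The inverse of $\zeta+J\partial$ on vectors of mean zero is given by
$$
G_\zeta h=\sum_{j\ne0}\diag\Big(\frac1{\zeta-j},\frac1{\zeta+j}\Big)
\hat h(j)e^{ijx},\qquad G_0=-J\partial^{-1}.
$$
It acts on matrices column by column. We set
$$
Y_\zeta=G_\zeta A,\quad Y=Y_0,\quad
\eta_n=\max_\pm|e^{\pm2inx}Q|_r,\quad S=\|s\|_{\M_r}.
$$

\begin{Lemma}\label{key}
There are $\eta_0\in(0,1)$ and $C$, depending only on $r<2$, with the
following property. If $n\ge2$ and $\eta_n+S/n\le\eta_0$, then $C_n$ lies in
the resolvent set of $L$, and the Riesz projection of $L$ on $\mathbb T$ has a
continuous kernel with
$$
|P_n(x,t)-P_n^0(x,t)-\Lambda(x,t)-\Lambda(t,x)|\le C\Delta_n .
$$
Here $\Lambda(x,t)=E(x)Y(x)E^*(t)$ and
$$
\Delta_n=\sup_{|\zeta|\le3/4}|AY_\zeta|_r+\|Y\|_\infty^2
+|\av A|\,\|Y\|_1+S/n^2 .
$$
\end{Lemma}

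The proof is given in Section 3. Put
$R_n=\|P_n-P_n^0-T_n\|_{1\to\infty}$.

\begin{Corollary}\label{cor}
If $n\ge 2$ and $\eta_n+S/n\le\eta_0$, then $R_n\le C(\eta_n^2+S/n)$.
\end{Corollary}

\begin{proof}
We have $|A|_r\le C(\eta_n+S/n)$. By (\ref{young}) and (\ref{G}) below,
$\Delta_n\le C(\eta_n^2+S/n)$. The part of $A$ containing $s$ contributes
$O(S/n)$ to $Y$. The part containing $Q$ contributes
$\left(\begin{smallmatrix}0&F_n^-\\F_n^+&0\end{smallmatrix}\right)$, and for
this matrix $\Lambda(x,t)+\Lambda(t,x)=T_n(x,t)$. It remains to restrict to
the subspace which corresponds to bc.
\end{proof}

\section{Proofs and technical inequalities}

We begin with $G_\zeta$, $|\zeta|\le3/4$. Since
$(\zeta\mp j)^{-1}=\mp1/j+O(j^{-2})$, it is the convolution with a bounded
kernel which depends analytically on $\zeta$. Together with the equation
$(\zeta+J\partial)G_\zeta g=g-\av g$, this gives the first inequality in
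\begin{equation}\label{G}
\|G_\zeta g\|_{X_1}\le C\|g\|_1,\qquad\|G_\zeta h\|_{X_r}\le C|h|_r .
\end{equation}
The second one is obvious for $\zeta=0$. For other $\zeta$ it follows from the
first and the identity $G_\zeta=G_0-\zeta G_\zeta G_0$. The same identity
yields
\begin{equation}\label{Yz}
Y_\zeta=Y-\zeta G_\zeta Y,\qquad\|Y_\zeta\|_p\le C\|Y\|_p\quad(1\le p\le\infty).
\end{equation}

\begin{proof}[Proof of Lemma \ref{key}]
{\em Step 1: the resolvent.} Let $KZ=G_\zeta(A_\zeta Z)$. By (\ref{young}) and
(\ref{G}), the norm of $K$ in $X_r^2$ is at most $C\eta_0$. We choose $\eta_0$
so small that this norm is at most $1/2$, and define
$$
U=(1-K)^{-1}\one,\qquad M=\av{A_\zeta U},\qquad M_0=\av A .
$$
Decreasing $\eta_0$, we may assume that the matrices $M$ and $M_0$ have
operator norms at most $1/8$. Both $U$ and $M$ are analytic in $\zeta$.

Let $g\in L^2(\mathbb T)^2$ and $c=\av Z$. The equation
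$\zeta Z+JZ'=A_\zeta Z+g$ is equivalent to the pair
$$
Z=c+KZ+G_\zeta g,\qquad\zeta c=\av{A_\zeta Z+g}.
$$
With $Z_g=(1-K)^{-1}G_\zeta g$ this pair becomes
\begin{equation}\label{LS}
Z=Uc+Z_g,\qquad(\zeta-M)c=\av{A_\zeta Z_g+g}.
\end{equation}
For $1/4\le|\zeta|\le3/4$ it has a unique solution, which depends boundedly on
$g$. By (\ref{sys}), $(n+\zeta)^2$ is in the resolvent set of $L$. As
$\lambda$ runs around $C_n$, the point $\zeta=\sqrt\lambda-n$ goes once around
$0$ inside this annulus, because
$|\zeta|=|1+\sqrt\lambda/n|^{-1}\in[0.4,0.6]$.

{\em Step 2: the kernel.} Let $\mathcal L=\zeta+J\partial-A_\zeta$. The matrix
$\sigma A_\zeta$ is symmetric and $\sigma J$ is antisymmetric. Hence
$\mathcal L$ is symmetric for the bilinear form $\av{Z_1^T\sigma Z_2}$. For any
$c\in\mathbb C^2$ we have
$$
\mathcal L(Uc)=(\zeta-M)c,\qquad\mathcal LZ_g=g-\av{A_\zeta Z_g+g}.
$$
The first vector is constant, while $\av{Z_g}=0$ and $\av U=\one$. Therefore
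$$
0=\av{(\mathcal LUc)^T\sigma Z_g}
=c^T\av{U^T\sigma g}-c^T\sigma\av{A_\zeta Z_g+g},
$$
that is, $\av{A_\zeta Z_g+g}=\sigma\av{U^T\sigma g}$.

Now take $g=E^*f/(2k)$ in (\ref{LS}) and integrate $y=EZ$ against
$d\lambda=2k\,d\zeta$. The term $Z_g$ is analytic in the whole disc
$|\zeta|\le3/4$ and gives no contribution. We obtain
\begin{equation}\label{kernel}
P_n(x,t)=\frac1{2\pi i}\int_{|\zeta|=1/2}
E(x)U(x)(\zeta-M)^{-1}\sigma U(t)^TE(t)^T\,d\zeta .
\end{equation}

{\em Step 3: the expansion.} Since $|A_\zeta-A|_r\le CS/n^2$, we have
$K\one=Y_\zeta+O(S/n^2)$ in $X_r$, and hence
$|A_\zeta K\one|_r\le C\Delta_n$. From
$$
U=\one+K\one+(1-K)^{-1}G_\zeta(A_\zeta K\one)
$$
it follows that $U=\one+Y_\zeta+O(\Delta_n)$ in $X_r$, and then that
$M=M_0+O(\Delta_n)$. So, with an error $O(\Delta_n)$, we may replace $U$ by
$\one+Y_\zeta$ and $M$ by $M_0$ in (\ref{kernel}).

After this replacement, the term free of $Y_\zeta$ equals
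$E(x)E^*(t)=P_n^0(x,t)$. The term quadratic in $Y_\zeta$ is
$O(\|Y\|_\infty^2)$ by (\ref{Yz}). For the linear terms we use (\ref{Yz}), the
identity $\zeta(\zeta-M_0)^{-1}=\one+M_0(\zeta-M_0)^{-1}$ and the analyticity
of $G_\zeta Y$:
$$
\frac1{2\pi i}\int Y_\zeta(\zeta-M_0)^{-1}d\zeta
=Y-\frac1{2\pi i}\int(G_\zeta Y)M_0(\zeta-M_0)^{-1}d\zeta .
$$
By (\ref{G}) the last integral is $O(|M_0|\,\|Y\|_1)$, uniformly in $x$. Thus
one linear term is $\Lambda(x,t)+O(\Delta_n)$. In the same way the other is
$E(x)\sigma Y(t)^TE(t)^T+O(\Delta_n)=\Lambda(t,x)+O(\Delta_n)$.
\end{proof}

The next lemma connects variation norms with Fourier coefficients. Its first
part is a standard embedding, and we include the short proof.

\begin{Lemma}\label{emb}
{\rm(a)} If $1<r<2$ and $0\le\theta<1-1/r$, then
$$
|h|_r^2\le C\sum_j|\hat h(j)|^2(1+|j|)^{-2\theta},
$$
and $h\in\D_r$ whenever the right side is finite.

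{\rm(b)} Let $2\le p<\infty$ and $p/2<\gamma<\infty$. For all $r<2$
sufficiently close to $2$ and all $q\in\ell^p$ we have
$\|Q\|_{\M_r}\le C\|q\|_{\ell^p}$ and $(\eta_n^2)\in\ell^\gamma$.
\end{Lemma}

\begin{proof}
(a) For real $\alpha,\beta$ we have
$|\alpha-\beta|^2\le2\big|\alpha|\alpha|-\beta|\beta|\big|$. Applying this to
the real and imaginary parts of $g\in H^1(\mathbb T)$, we get
\begin{equation}\label{V2}
[g]_2^2\le C\|g\|_2\|g'\|_2 .
\end{equation}
Let $h_\nu$ be the part of $h$ with frequencies $2^\nu\le|j|<2^{\nu+1}$. Then
$|h_\nu|_1\le C\|h_\nu\|_2$, and $|h_\nu|_2\le C2^{-\nu/2}\|h_\nu\|_2$ by
(\ref{V2}). H\"older's inequality gives
$$
|h_\nu|_r\le|h_\nu|_1^{2/r-1}|h_\nu|_2^{2-2/r}\le C2^{-\nu(1-1/r)}\|h_\nu\|_2 .
$$
Summing over $\nu$ and adding the constant term, we obtain (a). The series of
primitives converges uniformly, so its sum is continuous.

(b) Define $p_1\in(1,\infty)$ by $1+1/\gamma=2/p+1/p_1$. Choose $\theta$ with
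$1/(2p_1)<\theta<1/2$, and let $1-1/r>\theta$. By (a),
$$
|e^{-imx}Q|_r^2\le C\sum_j|q(m+j)|^2(1+|j|)^{-2\theta}.
$$
The right side is the convolution of an $\ell^{p/2}$ sequence with an
$\ell^{p_1}$ sequence. Hence its $\ell^\gamma$ norm in $m$, and a fortiori its
supremum, is at most $C\|q\|_{\ell^p}^2$.
\end{proof}

\begin{Lemma}\label{carl}
If $1<p<\infty$ and $0\le\beta<p-1$, then
$$
\sum_{n\ge1}n^\beta\Phi_n^p\le C\sum_m(1+|m|)^\beta|q(m)|^p .
$$
\end{Lemma}

\begin{proof}
We use the Carleson--Hunt theorem with $A_p$ weights \cite{Car,Hunt,HY}; see
\cite[Chapter 6]{Gra}. It states that
$$
\mathcal Cf(y)=\sup_{\xi\in\mathbb R}
\Big|\,\mathrm{p.v.}\!\int f(y+t)e^{i\xi t}\frac{dt}t\Big|
$$
satisfies $\|\mathcal Cf\|_{L^p(\omega)}\le C\|f\|_{L^p(\omega)}$ for
$f\in C_c^\infty(\mathbb R)$ and $\omega\in A_p$. We take
$\omega(y)=(1+|y|)^\beta$.

By Fatou's lemma we may assume that $q$ has finite support. Fix a smooth
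$\varphi\ge0$ of integral $1$ supported in $[-1/4,1/4]$, and put
$f(y)=\sum_mq(m)\varphi(y-m)$. Let $|y-m|\le1/4$ and $|\xi|\le\pi$. For
$j\ne0$, the term of $f$ with index $m+j$ contributes to the above integral
$$
q(m+j)\Big(e^{i\xi(m-y)}\,\frac{e^{ij\xi}}j\int\varphi(t)e^{i\xi t}dt
+O(j^{-2})\Big).
$$
The term with index $m$ contributes $O(|q(m)|)$. Since
$|\int\varphi(t)e^{i\xi t}dt|\ge\cos(\pi/4)$, we find
$$
\sup_\xi\Big|\sum_{j\ne0}\frac{q(m+j)}je^{ij\xi}\Big|
\le C\,\mathcal Cf(y)+C\sum_j\frac{|q(m+j)|}{1+j^2}.
$$
For $m=\mp2n$ the left side is $\|F_n^\pm\|_\infty$. Raise the inequality to
the power $p$, integrate over $|y-m|\le1/4$ with the weight $\omega$, and sum
over $m$. The last term is handled by Minkowski's inequality, because
$\beta/p<1$.
\end{proof}

Finally we estimate $T_n$. Put $\phi_n=\max_\pm\|F_n^\pm\|_2$.

\begin{Lemma}\label{lemT}
We have $\|T_n\|_{1\to\infty}\le4\Phi_n$ and
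\begin{equation}\label{coef}
|q(\pm(2n+j))|\le C\big(\|T_n\|_{1\to\infty}+1/n\big),\qquad1\le j\le4,
\end{equation}
where $C$ may depend on $Q$. For $Per^\pm$,
\begin{equation}\label{lowP}
\Phi_n\le\|T_n\|_{1\to\infty},\qquad\phi_n\le\|T_n\|_{2\to2}.
\end{equation}
For $Dir$ and $Q\in L^2$,
\begin{equation}\label{lowD}
\phi_n\le\sqrt2\,\|T_n\|_{2\to2}+2\|Q\|_2/n .
\end{equation}
\end{Lemma}

\begin{proof}
The upper bound is clear from (\ref{T}). Since $q(0)=0$,
$$
T_ne^{\pm inx}=e^{\mp inx}F_n^\pm .
$$
This gives (\ref{lowP}). It also gives (\ref{coef}) for $Per^\pm$, because
$|q(\pm(2n+j))|\le|j|\Phi_n$ for $j\ne0$.

In the Dirichlet case $q$ is odd and $F_n^+(x)=F_n^-(-x)$. The Fourier
coefficient of $T_n(e^{inx}-e^{-inx})$ at a frequency $m>0$, $m\ne n$, equals
$$
\frac{q(m-n)}{i(m+n)}-\frac{q(m+n)}{i(m-n)}.
$$
Taking $m=n+j$ we get (\ref{coef}). Further,
$\phi_n^2=\sum_{m\ne n}|q(m+n)|^2/(m-n)^2$. The terms with $m\le0$ add up to at
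most $\|Q\|_2^2/n^2$, and so does $\sum_{m>0}|q(m-n)|^2/(m+n)^2$. Now
(\ref{lowD}) follows from the triangle inequality in $\ell^2$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Let $Q,s\in\M_r$ and fix $r_1\in(r,2)$.

Assume (ii). Then $|q(\pm2n)|\le4\Phi_{n+2}\to0$, so the primitives
$F_n^\pm(x)+q(\mp2n)x$ of $e^{\pm2inx}Q$ tend to zero uniformly on $[0,2\pi]$.
Their $r$-variations are bounded. By (\ref{interp}), $\eta_n\to0$ if it is
computed with the exponent $r_1$. Corollary \ref{cor} now applies for large
$n$ and gives $\tau_n\le4\Phi_n+R_n\to0$.

Assume (i). Here $A$ is not known to be small, so Lemma \ref{key} is not
available; we only have $\sup_n|A|_r<\infty$. Let $c=\one$ for $Per^\pm$ and
$c=(1,-1)^T$ for $Dir$. The entries of the row $Ec$ form a basis of the range
of $P_n^0$. Once $\tau_n<1$, the entries of $\mathbf y=P_n(Ec)$ form a basis of
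the range of $P_n$. Hence $L\mathbf y=\mathbf y(n^2+2nB)$ for some square
matrix $B$, and
\begin{equation}\label{yE}
\|\mathbf y-Ec\|_\infty\to0 .
\end{equation}
By (\ref{sys}) with $\zeta=0$, there is a matrix function $Z$ with entries in
$X_r$ such that
\begin{equation}\label{ZB}
\mathbf y=EZ,\qquad JZ'=AZ-E^*\mathbf yB .
\end{equation}

{\em Step 1: an a priori bound.} Take mean values in (\ref{ZB}). Since
$\av{E^*\mathbf y}=c+o(1)$ and $c$ is injective, $|B|\le C|AZ|_r$ for large
$n$. By (\ref{ZB}), (\ref{young}) and (\ref{interp}),
$$
[Z]_r+|B|\le C|AZ|_r\le C\|Z\|_{X_{r_1}}\le\tfrac12[Z]_r+C\|Z\|_\infty .
$$
Thus
\begin{equation}\label{apr}
[Z]_r+|B|\le C\|Z\|_\infty .
\end{equation}

{\em Step 2: $Z\to c$ uniformly.} Let $I=[x,x']$, where $x'=x+\pi/(2n)$, and
let $W=\partial^{-1}Q$. The functions $e^{\pm2int}$ have variation $\pi$ on
$I$. By (\ref{young}), the $r_1$-variation on $I$ of the primitive of $A$ is
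therefore at most $C[W]_{r_1,I}+CS/n$. This tends to zero uniformly in $x$, by
(\ref{interp}) and the uniform continuity of $W$. So (\ref{ZB}), (\ref{young})
and (\ref{apr}) give $\osc_IZ=o(1)\|Z\|_\infty$. Together with (\ref{yE}) this
shows that
$$
|E(x)(Z(x)-c)|+|E(x')(Z(x)-c)|=o(1)(1+\|Z\|_\infty).
$$
The rows $E(x)$ and $E(x')$ are orthogonal and have length $\sqrt2$. Hence
$\|Z-c\|_\infty=o(1)(1+\|Z\|_\infty)$, and therefore $\|Z-c\|_\infty\to0$.

{\em Step 3.} By (\ref{apr}) and (\ref{interp}), $B$ is bounded and
$\|Z-c\|_{X_{r_1}}\to0$. Apply $G_0$ to (\ref{ZB}):
$$
Yc=G_0\big(A(c-Z)\big)+(Z-\av Z)+G_0(E^*\mathbf y)B .
$$
All three terms tend to zero uniformly. For the last one this follows from
(\ref{yE}) and $G_0(E^*E)=O(1/n)$. Up to sign and an error $O(S/n)$, both
$F_n^+$ and $F_n^-$ occur among the entries of $Yc$. Hence $\Phi_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
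Lemma \ref{emb}(b) and Corollary \ref{cor} show that $Q\in\M$, that $P_n$ is
defined for large $n$, and that
\begin{equation}\label{gain}
q\in\ell^{p_1},\ 2\le p_1<\infty\quad\Longrightarrow\quad
(R_n)\in\ell^\gamma\ \text{ for all }\gamma>p_1/2 .
\end{equation}
Also $\Phi_n\le C\eta_n\to0$, so (i) holds.

Let $q\in\ell^p$. By (\ref{gain}) with $p_1=\max(p,2)$ we have
$(R_n)\in\ell^p$, and $(\Phi_n)\in\ell^p$ by Lemma \ref{carl}. Hence
$(\tau_n)\in\ell^p$.

Conversely, let $(\tau_n)\in\ell^p$. By (\ref{coef}),
$$
|q(\pm(2n+j))|\le C(\tau_n+R_n+1/n),\qquad1\le j\le4 .
$$
The numbers $2n+j$ cover all large integers even when the parity of $n$ is
fixed. So, by (\ref{gain}), $q\in\ell^{p_1}$ with $p_1\ge2$ implies
$q\in\ell^{\max(p,\gamma)}$ for every $\gamma>p_1/2$. Starting from
$p_1=\max(p_0,2)$ and taking $\gamma=2p_1/3$ repeatedly, we reach
$q\in\ell^{\max(p,2)}$ in finitely many steps. One more step, with
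$\gamma=p$, gives $q\in\ell^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $q\in\ell^2$ and $s=v_0-Q^2\in L^1$, so $(\tau_n)\in\ell^2$ and
$\phi_n\le\Phi_n\to0$ by Theorem \ref{thm1}. Put $\chi_n=\phi_n+1/n$. We claim
that
\begin{equation}\label{claim}
R_n=o(\chi_n).
\end{equation}

Fix $\varepsilon>0$ with $2\pi\varepsilon<\eta_0$, where $\eta_0$ corresponds
to $r=1$. Below $C$ depends only on $\|Q\|_2$, while the symbols $O$ and $o$
may depend on $\varepsilon$ and $v$. Write $Q=Q_1+Q_2$, where $Q_1$ is a
partial Fourier sum of $Q$ and $\|Q_2\|_2\le\varepsilon$. Replacing $u$ by
$u+Q_1y$ in (\ref{quasi}), we see that
$$
L=L(Q_2,s_2),\qquad s_2=v_0+Q_1'-Q_2^2 .
$$
For large $n$, Lemma \ref{key} applies to this pair with $r=1$. Split
$A=A^{(1)}+A^{(2)}$, where $A^{(2)}=s_2E^*E/(2n)$, and split
$Y=Y^{(1)}+Y^{(2)}$ accordingly. Then
$$
\|A^{(1)}\|_2\le C\varepsilon,\qquad\|A^{(2)}\|_1=O(1/n).
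$$

The nonzero entries of $Y^{(1)}$ are $\partial^{-1}(e^{\pm2inx}Q_2)$. By
Parseval's identity and (\ref{V2}),
$$
\|Y^{(1)}\|_2\le C\phi_n,\qquad\|Y^{(1)}\|_\infty^2\le C\varepsilon\phi_n .
$$
Since $v_0+Q_1'$ is a trigonometric polynomial and
$\|Q_2^2\|_1\le\varepsilon^2$,
\begin{equation}\label{Y2}
\Big\|Y^{(2)}-\frac{Q_1}{2in}\diag(1,-1)\Big\|_\infty
\le\frac{C\varepsilon^2}n+O(n^{-2}).
\end{equation}
Thus, for large $n$, $\|Y\|_2\le C\chi_n$ and
$\|Y\|_\infty^2\le C\varepsilon\phi_n+O(n^{-2})=o(1)$. By (\ref{Yz}),
$$
|AY_\zeta|_1\le C\|A^{(1)}\|_2\|Y\|_2+C\|A^{(2)}\|_1\|Y\|_\infty
\le C\varepsilon\chi_n+o(1/n).
$$
Also $|\av A|\le C\varepsilon+O(1/n)$. Altogether
$\Delta_n\le C\varepsilon\chi_n+o(1/n)$.

It remains to identify the main term. Integration by parts gives
$$
\partial^{-1}(e^{\pm2inx}Q_1)=\pm\frac{e^{\pm2inx}Q_1}{2in}+O(n^{-2}).
$$
Comparing this with (\ref{Y2}), we get
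$$
\big\|EY-(e^{-inx}F_n^+,\,e^{inx}F_n^-)\big\|_\infty
\le C\varepsilon^2/n+O(n^{-2}).
$$
So $\Lambda(x,t)+\Lambda(t,x)$ differs from $T_n(x,t)$ by a quantity of the
same size. Lemma \ref{key} now gives $\limsup R_n/\chi_n\le C\varepsilon$,
which proves (\ref{claim}).

Formula (\ref{rem}) follows from (\ref{claim}), (\ref{lowP}) and (\ref{lowD}).
If $v$ is not constant, then $q(m)\ne0$ for some $m$, and
$\phi_n\ge|q(m)|/|2n+m|$ for large $n$. For $Per^\pm$ we conclude that
$R_n=o(\phi_n)=o(\|T_n\|_{2\to2})$. Since
$\|\cdot\|_{2\to2}\le\|\cdot\|_{a\to b}\le\|\cdot\|_{1\to\infty}$ for
$a\le2\le b$, this implies (\ref{ratio}). The last assertion follows from
Lemma \ref{lemT}.
\end{proof}

\section{Miscellaneous}

1. For $H^{-1}$ potentials the deviations determine the smoothness of $v$, up
to a saturation level.

\begin{Corollary}
Let $v\in H^{-1}$ and $bc=Per^\pm$.

{\rm(a)} For $0\le\alpha<1/2$, $v\in H^{-1+\alpha}$ if and only if
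$\sum n^{2\alpha}\tau_n^2<\infty$.

{\rm(b)} $\liminf n\tau_n\ge\frac12\|Q\|_\infty$, where the right side may be
infinite. In particular, $\liminf n\tau_n=0$ only for constant $v$.

{\rm(c)} For every nonnegative sequence $(\varepsilon_n)\in\ell^2$ there is a
real $v\in H^{-1}$ with $\tau_n\ge\varepsilon_n$ for all large $n$.
\end{Corollary}

\begin{proof}
We may assume that $v$ is not constant, so that $\tau_n\asymp\Phi_n$. Part (a)
follows from Lemma \ref{carl} with $p=2$, $\beta=2\alpha$, and from
$|q(\pm(2n+j))|\le4\Phi_n$, $1\le j\le4$. For (b), observe that the Fourier
coefficients $2nq(m)/(2n+m)$ of $2in\,e^{-2inx}F_n^+$ tend to those of $Q$. By
weak-$*$ compactness in $L^\infty$, $\liminf2n\Phi_n\ge\|Q\|_\infty$. For (c),
take $q(\pm(2n+2))=4\varepsilon_n$. Then $\Phi_n\ge2\varepsilon_n$.
\end{proof}

There is no analogue of (b) for $Dir$. If $v$ is the $\pi$-periodic delta
potential placed at $\pi/2$, then $\sin nx$ is an eigenfunction for every even
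$n$, and $P_n=P_n^0$ for large even $n$. \vspace{2mm}

2. Let $Q$ be a finite measure without atoms and let $s\in\M$. Then
$Q\in\M_1$, and the functions $F_n^\pm$ are bounded and equicontinuous. By the
Arzel\`a--Ascoli theorem, $\Phi_n\to0$ exactly when $q(m)\to0$. Thus
(\ref{DM}) holds if and only if $Q$ is a Rajchman measure. In particular it
holds for every $Q\in L^1$. \vspace{2mm}

3. Theorem \ref{thm1} covers renormalized Hill operators with potentials
outside $H^{-1}$. Fix $1/4<\beta<1/2$, take independent uniform random signs
$\epsilon_m$, and put
$$
Q=\sum_{m\ge1}\epsilon_mm^{-\beta}\sin2mx .
$$
Then $Q'\notin H^{\beta-3/2}$. Let $Q_N$ be the partial sums,
$c_N=\av{Q_N^2}$ and $s_N=c_N-Q_N^2$, so that
$$
L(Q_N,s_N)=-d^2/dx^2+Q_N'+c_N .
$$
For $l\ne0$, the coefficient $\hat s_N(2l)$ is a polynomial of degree two in
the signs. It converges in mean square as $N\to\infty$, and its second moment
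is at most
$$
C\sum_{j\ne0,l}|j|^{-2\beta}|l-j|^{-2\beta}\le C|l|^{1-4\beta}.
$$
For such polynomials the $L^p$ norm over the probability space $\Omega$,
$2\le p<\infty$, is at most $C_p$ times the $L^2$ norm \cite{Bon}. Hence
$\hat s_N$ converges in $L^p(\Omega;\ell^p)$ for large $p$.

By Lemma \ref{emb}(b), along a subsequence $(Q_N,s_N)$ converges almost surely
in some $\M_r$ to a pair $(Q,s)$. The solution (\ref{LS}) depends continuously
on $A_\zeta$, so $L(Q,s)$ is the norm resolvent limit of the above Hill
operators. For this limit, and for each of the three boundary conditions,
Theorem \ref{thm1}(b) shows that $(\tau_n)\in\ell^p$ precisely when
$p>1/\beta$. \vspace{2mm}

4. In Theorem \ref{thm1}(b) the space $\ell^{p_0}$ cannot be replaced by
$c_0$, even for $Q\in\M$. Let
$$
Q=\sum_{l\ge2}h_l(x)\cos(2\cdot4^lx),\qquad
h_l(x)=\frac1{\log l}\sum_{j=1}^l\Big(1-\frac jl\Big)\sin2jx .
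$$
Then $q\in c_0$. Abel summation bounds the sum defining $h_l$ by
$C\min(l,1/|\sin x|)$, so $\|h_l\|_1\le C$.

The distribution $e^{imx}Q$ is the sum of the blocks
$\frac12h_le^{i(m\pm2\cdot4^l)x}$. At most one of them has
$|m\pm2\cdot4^l|\le4^l$, and its norm in $\D_1$ is at most $C$. Every other
block has frequencies of modulus at least $4^l/2$. By Lemma \ref{emb}(a) with
$\theta=1/4$, its norm in $\D_{3/2}$ is at most $C\sqrt l\,4^{-l/4}$. Hence
$Q\in\M_{3/2}$.

Now let $n=4^\nu$. The block $h_\nu/2$ contributes $-1/4+o(1)$ to $F_n^+(0)$.
The remaining blocks contribute at most
$C\sum_ll/\max(4^l,4^\nu)=o(1)$. Thus $\Phi_n\not\to0$. By Theorem
\ref{thm1}(a), statement (i) fails for $Per^+$ and for $Dir$, whatever
$s\in\M$ is chosen. \vspace{2mm}

5. Since $|P_n^0(x,t)|\le2$, every $f$ in the range of $P_n$ satisfies
$\|f\|_\infty\le(2+\tau_n)\|f\|_1$. So the uniform equivalence of all $L^p$
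norms on the Riesz subspaces, proved in \cite{DMa} for $H^{-1}$ potentials,
holds for all $Q,s\in\M$ with $\Phi_n\to0$.

\end{document}
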